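\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[Quasilinear terms from a single experiment]{Stable determination of conductivity and heat capacity from a single heating experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the temperature dependent conductivity and heat capacity in a quasilinear heat equation, in dimension $n\geq2$, from the boundary flux produced by one experiment. When the boundary is heated uniformly, we prove that the flux determines both functions, on the whole range of temperatures reached, if and only if the body is not a ball. For an arbitrary body we obtain the same determination with heating and observation confined to any open part of the boundary. The coefficients need not be analytic, the inputs do not depend on them, and H\"older stability holds with every exponent less than one. The proof uses singular solutions of an adjoint equation to reach a Volterra system in the temperature variable. For uniform heating, this system is shown to be nondegenerate by the method of moving planes.

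\medskip\noindent
{\bf Keywords:} Inverse problems, Single measurement, Quasilinear parabolic equations, Stability, Moving planes.

\medskip\noindent
{\bf Mathematics subject classification 2020:} 35R30, 35K59, 35N25.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded connected open set with smooth boundary, let $T>0$ and let $\lambda\in\R$. We study the initial boundary value problem
\begin{equation}\label{IBVP}
\begin{cases}
\rho(u)\partial_tu-\nabla\cdot(\gamma(u)A(x)\nabla u)=0&\text{in }Q:=\Omega\times(0,T),\\
u=\lambda+g&\text{on }\Sigma:=\partial\Omega\times(0,T),\\
u(\cdot,0)=\lambda&\text{in }\Omega.
\end{cases}
\end{equation}
The matrix $A$ is known, and it is smooth, symmetric and positive definite on $\overline\Omega$. The conductivity $\gamma$ and the heat capacity $\rho$ are unknown smooth positive functions. We write $\cL u=\nabla\cdot(A\nabla u)$ and $\partial_\nu u=A\nabla u\cdot\nu$, where $\nu$ is the outer unit normal. Given a nonempty open set $S\subset\partial\Omega$ and \emph{one} input $g$, we ask whether the flux
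$$q=\gamma(u)\partial_\nu u\quad\text{on }S\times(0,T)$$
determines both $\gamma$ and $\rho$, and how stably.

This is the form in which the problem arises in practice. A sample is heated or cooled once, and its thermal laws are fitted to the record of that run; see \cite{RSSP} for the cooling of steel plates. The data then come from a single solution, which is not small, so there is no parameter in which to linearize.

In one space dimension, the recovery of one nonlinear diffusion coefficient from one experiment goes back to Cannon and DuChateau \cite{CD,Du}; see also \cite{DTB}. Muzylev \cite{Mu} determined the pair $(\gamma,\rho)$ from temperatures recorded at points of the body. In several dimensions, Egger, Pietschmann and Schlottbom \cite{EPS1} pointed out that identifiability was open. For known $\rho$, they showed that one nearly stationary experiment identifies $\gamma$ up to a prescribed error. Kaltenbacher and Rundell \cite{KR}, also for known $\rho$, obtained a uniqueness result from interior data at a final time and proposed algorithms for boundary data. For semilinear terms we refer to \cite{COY,PR}.

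The exact multidimensional results from boundary data that we know of use infinitely many inputs \cite{CG,EPS2,FKU,Is}. The closest is that of Choy and Kian \cite{CK}, which is our starting point. From the Dirichlet-to-Neumann maps for all initial temperatures $\lambda$ in an interval, they recover $\gamma(t,u)$ with Lipschitz stability and, for $A=Id$ and $n\geq3$, $\rho(t,u)$ with H\"older exponent $1/9$. For linear autonomous equations a whole Dirichlet-to-Neumann map can be encoded in one special input \cite{KLLY}, but that device rests on superposition.

Section \ref{s2} states the results. Section \ref{s3} contains estimates for \eqref{IBVP} and an integral identity. In Section \ref{s4} we construct the singular solutions to be inserted in this identity, and in Section \ref{s5} we deduce a criterion for stability. The theorems are proved in Sections \ref{s6} and \ref{s7}.

\section{Main results and discussions}\label{s2}

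We put $M(t)=\max_{\partial\Omega}g(\cdot,t)$ and $I=[\lambda,\lambda+M(T)]$.

\begin{definition}
A function $g\in\mathcal C^\infty(\partial\Omega\times(0,T])$ is a \emph{heating input} if, for some $m\geq1$ and $c>0$, and for all $j,k\geq0$,
\begin{equation}\label{input}
|\partial_t^j\nabla_{\partial\Omega}^kg|\leq C_{j,k}t^{m-j-k/2},\qquad t\partial_tg\geq cg\geq0,\qquad M(t)\geq ct^m.
\end{equation}
It is \emph{uniform} if $g=t^mg_0(t)$ with $g_0\in\mathcal C^\infty([0,T])$. It is \emph{localized in $S$} if there are $x_*\in S$, $R>0$ and a compact set $S'\subset S$ such that, for every $t\in(0,T]$, the function $g(\cdot,t)$ vanishes for $|x-x_*|\geq R\sqrt t$ and attains its maximum at a point of $S'$ where $|\nabla^2_{\partial\Omega}g|\geq ct^{m-1}$.
\end{definition}

The ramp $g=t$ is a uniform input. An example of a localized input is $g=t^mf(|x-x_*|^2/t)$, where $f\in\mathcal C_0^\infty([0,\infty))$ is nonincreasing and $f'(0)<0$. It vanishes outside $S$ if the support of $f$ is small, and its amplitude is arbitrary. For a heating input the range of the solution is exactly $I$, so nothing can be determined outside $I$.

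A set $\mathcal B$ of pairs $(\gamma,\rho)$ is \emph{admissible} if it is bounded in $\mathcal C^k(I)^2$ for every $k$ and its elements have a common positive lower bound. We say that the experiment $(g,S)$ is \emph{stable} if, for every admissible $\mathcal B$, every integer $k\geq0$ and every $\theta\in(0,1)$, there is $C>0$ such that the fluxes $q_1,q_2$ of any two pairs of $\mathcal B$ satisfy
\begin{equation}\label{stab}
\|\gamma_1-\gamma_2\|_{\mathcal C^k(I)}+\|\rho_1-\rho_2\|_{\mathcal C^k(I)}\leq C\|q_1-q_2\|^\theta_{L^\infty(S\times(0,T))}.
\end{equation}
In particular, a stable experiment distinguishes any two pairs of smooth positive functions on $I$.

\begin{Thm}\label{t1}
Let $A=Id$ and let $g$ be a uniform heating input.
\begin{enumerate}
\item[(i)] If $\Omega$ is not a ball, then $(g,S)$ is stable for every open set $S$ containing a certain set $\mathcal Z\subset\partial\Omega$. This set has at most four points and depends only on $\Omega$.
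\item[(ii)] If $\Omega$ is a ball, then for every pair of smooth positive functions on $I$ there is a different such pair with the same flux on all of $\Sigma$.
\end{enumerate}
\end{Thm}

Localized heating needs no condition on the geometry.

\begin{Thm}\label{t2}
For arbitrary $\Omega$, $A$ and $S$, and for every heating input $g$ localized in $S$, the experiment $(g,S)$ is stable.
\end{Thm}

Once the coefficients are known near the initial temperatures, the input need not be monotone and the initial state need not be constant.

\begin{Thm}\label{t3}
Let $u_1,u_2\in\mathcal C^\infty(\overline Q)$ solve the equation in \eqref{IBVP} with coefficients $(\gamma_1,\rho_1)$ and $(\gamma_2,\rho_2)$. Suppose that they have the same initial value $u_0$, the same trace $g$ on $\Sigma$, and the same flux on $S\times(0,T)$. Let $\max u_0<s_0<s_1\leq\max g$. For $s\in[s_0,s_1)$ put $t_s=\inf\{t:M(t)>s\}$, and assume that
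\begin{equation}\label{record}
x\in S,\quad\partial_tg(x,t_s)>0,\quad\nabla^2_{\partial\Omega}g(x,t_s)\neq0\qquad\text{whenever }g(x,t_s)=s.
\end{equation}
If the two pairs agree on $(-\infty,s_0]$, then they agree on $(-\infty,s_1]$.
\end{Thm}

Replacing $u$ by $-u$ gives the same statements for cooling.

We know of no earlier result in dimension $n\geq2$ that determines a general smooth conductivity in \eqref{IBVP} exactly from the boundary data of one experiment, even when $\rho$ is known. For coefficients independent of time, Theorem \ref{t2} replaces the family of Dirichlet-to-Neumann maps in \cite{CK} by one flux at one initial temperature. It also recovers $\rho$ for general $A$ and for $n=2$. Theorem \ref{t1} has an elliptic relative, the recovery of $f$ in $-\Delta u=f(u)$, $u|_{\partial\Omega}=0$, from one flux. The shape of the domain matters there too, and positive results are known for analytic $f$ on planar domains with a corner \cite{BV}. In the parabolic problem we obtain a complete classification of smooth domains, without analyticity.

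The results have three limitations. Unlike the estimate for $\gamma$ in \cite{CK}, estimate \eqref{stab} requires a priori bounds. We do not treat time dependent coefficients, which one heating input cannot determine on $(0,T)\times I$, since $u(\cdot,t)\leq\lambda+M(t)$. Finally, for an input such as $t\psi(x)$ with $\psi$ nonconstant, only Theorem \ref{t3} is available.

The proof starts from an adjoint identity of the kind used in one dimension in \cite{DTB}. The use of singular solutions follows \cite{CK,EPS2,Is}, but here only the adjoint solution can be made singular, because the input is fixed. We place its singularity at a hottest point of the boundary and integrate over the isothermal surfaces. This gives Volterra equations whose variable is the temperature. Two independent equations are needed. They come from the variation of $g$ along the boundary in Theorem \ref{t2}, and from the variation of the flux in Theorem \ref{t1}. The equations are singular at the initial temperature, where a separate sign argument controls the Taylor coefficients of the unknowns.

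\section{Forward problem and an integral identity}\label{s3}

We may assume that $\lambda=0$. Until the proof of Theorem \ref{t3}, $g$ is a heating input and $\mathcal B$ is an admissible set. We extend the pairs of $\mathcal B$ to $\R$, keeping uniform bounds on all derivatives and a uniform positive lower bound. The positive constants $c,C$, including those in exponents, may depend on $\Omega,A,S,T,g,\mathcal B$ and on the order of differentiation. They never depend on the pairs chosen in $\mathcal B$ or on the time $t_0$ introduced below. We fix $d\in\mathcal C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$.

Put $\Gamma(s)=\int_0^s\gamma$, $E(s)=\int_0^s\rho$ and $\beta=E\circ\Gamma^{-1}$. The Kirchhoff transform $v=\Gamma(u)$ satisfies $\beta'(v)v_t=\cL v$ and $q=\partial_\nu v$.

\begin{prop}\label{forward}
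Problem \eqref{IBVP} has a unique solution $u\in\mathcal C(\overline Q)\cap\mathcal C^\infty(\overline\Omega\times(0,T])$, and
\begin{equation}\label{fw}
|\partial_t^j\partial_x^\alpha u|\leq Ct^{m-j-|\alpha|/2},\quad tu_t\geq cu\geq0,\quad u\leq M(t)\big(1-c\min(1,d/\sqrt t)\big).
\end{equation}
\end{prop}

\begin{proof}
Multiply $g$ by a cutoff $\eta(t/r)$ vanishing near $t=0$. The first bound in \eqref{input} persists uniformly in $r$. The new problem has a smooth solution by the existence theorem for quasilinear equations in divergence form \cite[Chapter V, Theorem 6.1]{LSU}, applied to $E(u)$. The maximum principle gives $0\leq u\leq Ct^m$. The De Giorgi--Nash and Schauder estimates on cylinders of radius $\sqrt t/2$ then give the first bound in \eqref{fw}, and we let $r\to0$.

The same estimates apply to any solution in the stated class. In particular $v_t$ is bounded, so the difference of two solutions solves a linear equation with bounded coefficients. This gives uniqueness, and comparison with time translates gives $v_t\geq0$. For large $\Lambda$,
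$$(\beta'(v)\partial_t-\cL)(te^{\Lambda t}v_t-cv)=e^{\Lambda t}v_t\big((1+\Lambda t)\beta'(v)-t\beta''(v)v_t\big)\geq0.$$
For small $c$, the function $te^{\Lambda t}v_t-cv$ is nonnegative on the parabolic boundary. The second bound follows.

For the last bound, fix $t_0\in(0,T]$ and put $\eps=\sqrt{t_0}$. Let $\Psi=f(d/\eps)$, where $f$ is smooth, nondecreasing, eventually constant, and equal to $r+C_0r^2$ for small $r$. If $C_0$ is large, then $\cL\Psi\geq0$ where $d/\eps$ is small. Hence
\begin{equation}\label{barrier}
c\min(1,d/\eps)\leq\Psi\leq C,\qquad\eps^2\cL\Psi\geq-C\Psi.
\end{equation}
Comparison on $\Omega\times(0,t_0)$ gives $\Gamma(M(t_0))-v\geq cM(t_0)e^{-\Lambda t/t_0}\Psi$ for large $\Lambda$, and we take $t=t_0$.
\end{proof}

Now take two pairs in $\mathcal B$, indexed by $1$ and $2$, and set
\begin{gather*}
a=\Gamma_1-\Gamma_2,\qquad b=\beta_1\circ\Gamma_2-E_2,\qquad\delta=\|q_1-q_2\|_{L^\infty(S\times(0,T))},\\
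w=v_1-v_2,\qquad p=\int_0^1\beta_1'(v_2+rw)\,dr.
\end{gather*}
Then $a(0)=b(0)=0$ and $E_1(u_1)-E_2(u_2)=pw+b(u_2)$. Therefore
\begin{equation}\label{weq}
\partial_t\big(pw+b(u_2)\big)=\cL w,\quad w|_{t=0}=0,\quad w|_\Sigma=a(g),\quad\partial_\nu w=q_1-q_2.
\end{equation}
We regard $p$ and $u_2$ as given, so that \eqref{weq} is linear in $(w,a,b)$.

For $t_0\in(0,T]$ put
$$\eps=\sqrt{t_0},\qquad\mu=M(t_0)\leq C\eps^2,\qquad U(x,t)=\mu^{-1}u_2(\eps x,t_0t).$$
The map $t_0\mapsto\mu$ is an increasing bijection onto $(0,M(T)]$. Let $\Omega_\eps=\Omega/\eps$, $Q_\eps=\Omega_\eps\times(0,1)$, $\Sigma_\eps=\partial\Omega_\eps\times(0,1)$ and $\tau=1-t$. On $Q_\eps$ we write $p$, $A$ and $d$ for $p(\eps x,t_0t)$, $A(\eps x)$ and $d(\eps x)/\eps$, and we define $\cL$ and $\partial_\nu$ accordingly. Proposition \ref{forward} gives
\begin{equation}\label{U}
0\leq U\leq Ct,\quad cU\leq U_t\leq C,\quad|\partial_t^j\partial_x^\alpha U|\leq Ct^{-C},\quad U(\cdot,1)\leq1-c\min(1,d).
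\end{equation}
Also $c\leq p\leq C$ and $p=\beta_1'(0)+O(\mu)$. The first derivatives of $p$ are $O(\mu)$, and its higher derivatives are $O(\mu t^{-C})$.

\begin{definition}
A \emph{test function} is a solution $\phi\in\mathcal C^\infty(\overline{\Omega_\eps}\times(0,1))$ of $p\phi_t+\cL\phi=0$ which is bounded near $t=0$, tends to $0$ in $L^1(\Omega_\eps)$ as $t\to1$, vanishes on $\Sigma_\eps$ outside $S/\eps$, and satisfies
$$\|\phi\|_{L^1(Q_\eps)}+\|\phi\|_{L^1(\Sigma_\eps)}+\|\partial_\nu\phi\|_{L^1(\Sigma_\eps)}\leq C/\eps.$$
For $f,h\in\mathcal C^1([0,1])$ we set
$$\cM_\phi(f,h)=\int_{\Sigma_\eps}f(U)\,\partial_\nu\phi\,d\sigma dt+\int_{Q_\eps}h'(U)U_t\,\phi\,dxdt.$$
\end{definition}

We write $f_\mu(s)=f(\mu s)$.

\begin{lem}\label{identity}
Every test function satisfies
\begin{equation}\label{Mbound}
|\cM_\phi(a_\mu,b_\mu)|\leq C\delta,\qquad|\cM_\phi(f,h)|\leq C\mu^{-1/2}\|(f,h)\|_{\mathcal C^1([0,1])}.
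\end{equation}
\end{lem}

\begin{proof}
Multiply the rescaled equation \eqref{weq} by $\phi$ and apply Green's formula on $\Omega_\eps\times(t',t'')$. Letting $t'\to0$ and $t''\to1$, we find $\cM_\phi(a_\mu,b_\mu)=\eps\int_{\Sigma_\eps}(q_1-q_2)(\eps x,t_0t)\,\phi$. This gives the first bound. The second follows from $|U_t|\leq C$ and $\eps^{-1}\leq C\mu^{-1/2}$.
\end{proof}

\section{Construction of singular solutions to the adjoint problem}\label{s4}

Let $x_0\in\partial\Omega_\eps$ satisfy $U(x_0,1)=1$, with $\eps x_0$ in a fixed compact subset of $S$, and put $p_0=p(x_0,1)$. By rescaling a boundary chart of $\Omega$, we obtain coordinates $(y,z)\in\R^{n-1}\times\R$ on $\{|x-x_0|<c/\eps\}$ in which $x_0$ is the origin, $\Omega_\eps$ is given by $z>0$, and the principal part of $\cL$ at $x_0$ is $p_0\Delta_{y,z}$. At $x_0$, the operator $\partial_\nu$ is then a negative multiple of $\partial_z$. The first order coefficients of $\cL$ are $O(\eps)$. So are all derivatives of the coefficients of $\cL$ and $\partial_\nu$, and of the densities of $dx$ and $d\sigma$. Let $\zeta$ be a fixed cutoff function of $(\eps y,\eps z)$, equal to one near the origin, whose support lies in the chart and meets $\partial\Omega_\eps$ only in $S/\eps$.

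For $k\in\mathbb Z$, let $\cS^k$ be the class of functions $\psi$ on $Q_\eps$, or on $\Sigma_\eps$, such that for all $j,\alpha$
$$|\partial_t^j\partial_x^\alpha\psi|\leq Ct^{-C}\tau^{\frac{1-n-k-|\alpha|}2-j}e^{-c|x-x_0|^2/\tau}.$$
A derivative in $x$ raises the order $k$ by one, and a derivative in $t$ raises it by two. Multiplication by a function which vanishes at $(x_0,1)$, and whose derivatives are all $O(t^{-C})$, lowers it by one. Put
$$G=(4\pi\tau)^{\frac{1-n}2}e^{-|y|^2/4\tau},\qquad V_0=\operatorname{erfc}\Big(\frac z{2\sqrt\tau}\Big),\qquad V_1=\int_0^\tau V_0(z,\tau')\,d\tau'.$$
For $j=0,1$, the function $\Phi_j=V_j\,(-\Delta_y)^jG$ solves $\partial_\tau\Phi_j=\Delta_{y,z}\Phi_j$, and $\zeta\Phi_j\in\cS^0$.

\begin{lem}\label{singular}
For $j=0,1$ there is a test function $\phi_j$ with $\phi_j-\zeta\Phi_j\in\eps\cS^{-1}$.
\end{lem}

\begin{proof}
Freezing the coefficients at $(x_0,1)$ shows that $F=(p\partial_t+\cL)(\zeta\Phi_j)$ belongs to $\eps\cS^1$ and that $|F|\leq C\eps\tau^{-n/2}e^{-c|x-x_0|^2/\tau}$. In the original variables the operator $\partial_\tau-p^{-1}\cL$ has uniformly Lipschitz coefficients. By \cite[Chapter IV, Theorem 16.3]{LSU}, its Dirichlet Green function is therefore bounded by $C(\tau-\tau')^{-n/2}e^{-c|x-x'|^2/(\tau-\tau')}$, and this bound is invariant under rescaling. Duhamel's formula gives a solution of $(p\partial_t+\cL)\mathcal R=-F$ which vanishes on $\Sigma_\eps$ and satisfies
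$$|\mathcal R|\leq C\eps\tau^{1-n/2}e^{-c|x-x_0|^2/\tau}.$$
Local estimates on cylinders of radius $\frac12\min(\sqrt t,\sqrt\tau)$ give $\mathcal R\in\eps\cS^{-1}$, and the factor $t^{-C}$ in the bound for $\nabla\mathcal R$ is $t^{-1/2}$. Thus $\phi_j=\zeta\Phi_j+\mathcal R$ is a test function, whose three $L^1$ norms are in fact bounded by $C$.
\end{proof}

We next integrate over the level sets of $U$. Up to the end of Lemma \ref{density} we use only \eqref{U} and $U(x_0,1)=1$, and not the equation for $U$. For $0<s<1$, let $t(x,s)$ be the time at which $U(x,\cdot)=s$, and define
$$[\psi](s)=\int_{\Omega_\eps}\frac\psi{U_t}(x,t(x,s))\,dx,\qquad\av\psi(s)=\int_{\partial\Omega_\eps}\frac\psi{U_t}(x,t(x,s))\,d\sigma.$$
The integrands are taken to be zero where $U(x,1)\leq s$. These are the densities on $(0,1)$ of the images of $\psi\,dxdt$ and $\psi\,d\sigma dt$ under $U$. For $\psi\in\cS^k$ they are smooth, since $\psi$ vanishes to infinite order on $t=1$ away from $x_0$, and
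\begin{equation}\label{ds}
[\psi]'=[\partial_t(\psi/U_t)],\qquad\av\psi'=\av{\partial_t(\psi/U_t)}.
\end{equation}
If $U$ and $\psi$ depend on a parameter $r$, differentiating $\int f(U)\psi$ with $f\in\mathcal C_0^\infty((0,1))$ gives
\begin{equation}\label{dr}
\partial_r[\psi]=[\partial_r\psi]-[\psi\,\partial_rU]',\qquad\partial_r\av\psi=\av{\partial_r\psi}-\av{\psi\,\partial_rU}'.
\end{equation}

Since $x_0$ is a maximum point of $U(\cdot,1)$, on the boundary we have
\begin{equation}\label{taylor}
U=1-\omega(\tau+B(y))+O(|y|^3+\tau|y|+\tau^2),
\end{equation}
where $c\leq\omega\leq C$ and $B$ is a nonnegative quadratic form with bounded coefficients. Let $J$ be the value of $d\sigma/dy$ at $x_0$. A \emph{model of order $k$} is a function $\chi=\tau^{-k/2}P(y/\sqrt\tau)G$, where $P$ is a polynomial of degree at most two with bounded coefficients. For $k=0,1$ we put
$$c_k(\chi)=J\omega^{k/2-1}\pi^{-k/2}\int_0^\infty\!\!\int_{\R^{n-1}}e^{-\tau-B(y)}\chi\,dyd\tau.$$

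\begin{lem}\label{density}
Let $\psi\in\cS^k$.
\begin{enumerate}
\item[(i)] For all $i\geq0$, $|\av\psi^{(i)}|\leq Cs^{-C}(1-s)^{-i-k/2}$.
\item[(ii)] Let $k\in\{0,1\}$, and suppose that $\psi|_{\Sigma_\eps}-\zeta\chi\in\cS^{k-1}$ for a model $\chi$ of order $k$. Then $\av\psi-c_k(\chi)(1-s)^{-k/2}$ satisfies the bounds in (i) with $k-1$ in place of $k$.
\item[(iii)] Under the hypothesis of (ii) with $k=0$,
$$[\psi](1^-)=0,\qquad[\psi]'(1^-)=-\frac{c_0(\chi)}{|\nabla U(x_0,1)|},\qquad|[\psi]''|\leq Cs^{-C}(1-s)^{-1/2}.$$
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{U} there is a coordinate box $O$ of fixed size at $(x_0,1)$ on which $t\geq\frac12$, $U\geq\frac12$, $\partial_zU\leq-c$ and $\zeta=1$. Let $\eta$ be a cutoff supported in $O$ and equal to one near $(x_0,1)$. The function $(1-\eta)\psi$ belongs to $\cS^{-N}$ for every $N$. On the level set $U=s$, \eqref{U} gives $t\geq cs$, $U_t\geq cs$ and $\tau\leq C(1-s)/s$. By \eqref{ds}, for all $i$ and $N$,
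\begin{equation}\label{far}
|[(1-\eta)\psi]^{(i)}|+|\av{(1-\eta)\psi}^{(i)}|\leq Cs^{-C}(1-s)^N.
\end{equation}
We may therefore assume that $\psi$ is supported in $O$.

(i) On $O\cap\Sigma_\eps$ we have
\begin{equation}\label{near}
U_t\geq c,\qquad c\tau\leq1-U\leq C(\tau+|y|^2).
\end{equation}
For $k\geq1$ it follows that
$$|\av\psi(s)|\leq C\int_{\R^{n-1}}(|y|^2+1-s)^{\frac{1-n-k}2}\,dy\leq C(1-s)^{-k/2}.$$
For $k<1$ we take out a factor $\tau^{(1-k)/2}\leq C(1-s)^{(1-k)/2}$ and use the case $k=1$. By \eqref{ds}, each derivative in $s$ raises the order by two.

(ii) By (i), we may replace $\psi\,d\sigma$ by $J\eta\chi\,dy$. On $O\cap\Sigma_\eps$, join $U$ to $U^\flat=1-\omega(\tau+B)$ by a line segment. All the functions on this segment satisfy \eqref{near}, so the proof of (i) applies to them. By \eqref{taylor}, $(U-U^\flat)\eta\chi\in\cS^{k-3}$. Hence, by \eqref{dr} and (i), replacing $U$ by $U^\flat$ causes an error of order $k-1$. Removing $\eta$ causes an error as in \eqref{far}.

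By homogeneity, the image of $\chi\,dyd\tau$ under $\vartheta=\tau+B(y)$ has density $c'\vartheta^{-k/2}$ for some constant $c'$. Integrating against $e^{-\vartheta}$ gives $c'\pi^{k/2}=\iint e^{-\tau-B}\chi$. It remains to substitute $s=1-\omega\vartheta$.

(iii) Let $\psi_k\in\cS^k$ be supported in $O$. We claim that
\begin{equation}\label{int}
|[\psi_k]|\leq C(1-s)^{1-k/2}\quad(k=0,1),\qquad|[\psi_2]|\leq C(1-s)^{-1/2}.
\end{equation}
In $O$ the level set is a graph over the variables $(y,\tau)$, with $\tau\leq C(1-s)$. Computing the density in these variables and integrating in $y$, we get $|[\psi_k]|\leq C\int_0^{C(1-s)}\tau^{-k/2}d\tau$ for $k=0,1$. On the level set we also have $1-s\leq C(|x-x_0|+\tau)$, and hence $\tau^{-1/2}e^{-c|x-x_0|^2/2\tau}\leq C/(1-s)$. This reduces the case $k=2$ to the case $k=1$, and proves \eqref{int}.

Let $\cX=\nabla U/|\nabla U|^2$ on $O$ and $D\psi=\nabla\cdot(\psi\cX)$. Writing $f'(U)=\cX\cdot\nabla f(U)$ and integrating by parts in $x$, we find
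\begin{equation}\label{dx}
[\psi]'=[D\psi]-\av{\psi\,\cX\cdot\nu}.
\end{equation}
Applying this twice gives
$$[\psi]''=[D^2\psi]-\av{(D\psi)\,\cX\cdot\nu}-\av{\psi\,\cX\cdot\nu}'.$$
Here $D^i\psi\in\cS^i$. By (ii), $\av{\psi\,\cX\cdot\nu}$ tends to $c_0(\chi)/|\nabla U(x_0,1)|$ as $s\to1$, and its derivative is $O(s^{-C}(1-s)^{-1/2})$. The assertions now follow from \eqref{int} and (i).
\end{proof}

For a test function $\phi$, and for $f,h$ with $f(0)=h'(0)=0$, we have
\begin{equation}\label{kernels}
\cM_\phi(f,h)=\int_0^1(fL+h'K)\,ds,\qquad L=\av{\partial_\nu\phi},\quad K=[U_t\phi].
\end{equation}

\begin{definition}
A functional $\int_0^1(fL+h'K)\,ds$, or a test function producing it, is of \emph{type} $(\ell,\kappa)$ if $|\ell|+|\kappa|\leq C$, the functions $L$ and $K'$ are locally Lipschitz on $(0,1)$, and
\begin{gather}
L=\ell(1-s)^{-1/2}+L_*,\qquad K(1^-)=0,\qquad K'(1^-)=-\kappa,\notag\\
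|L_*|+(1-s)|L_*'|+(1-s)^{1/2}|K''|\leq Cs^{-C}.\label{type}
\end{gather}
\end{definition}

Let $\xi$ be the centered Gaussian vector, possibly degenerate, with $\mathbb E\,e^{i\xi\cdot y}=e^{-B(y)}$, and put $X=|\xi|^2$.

\begin{prop}\label{types}
The test function $\phi_j$ is of type $(\ell_j,\kappa_j)$, where
$$\ell_j=c_*\,\mathbb E\frac{X^j}{(1+X)^{j+1/2}},\qquad\kappa_j=\frac J{|\nabla U(x_0,1)|}\,\mathbb E\frac{X^j}{(1+X)^{j+1}}.$$
Both prefactors lie in $[c,C]$ and are independent of $j$.
\end{prop}

\begin{proof}
Apply Lemma \ref{density}(iii) to $U_t\phi_j$, whose model is $\omega\Phi_j|_{z=0}$. Apply Lemma \ref{density}(ii) to $\partial_\nu\phi_j\in\cS^1$, whose model is a positive multiple of $-\partial_z\Phi_j|_{z=0}$. To compute the constants, we use
$$\int e^{-B}(-\Delta_y)^jG\,dy=\mathbb E\big(X^je^{-\tau X}\big).$$
At $z=0$ we have $V_j=\tau^j$, $-\partial_zV_0=(\pi\tau)^{-1/2}$ and $-\partial_zV_1=2(\tau/\pi)^{1/2}$. The integrals of $V_j$ and $-\partial_zV_j$ against $e^{-\tau(1+X)}d\tau$ are therefore $(1+X)^{-j-1}$ and $(1+X)^{-j-1/2}$.
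\end{proof}

\section{A criterion for stability}\label{s5}

We consider two conditions. The first controls the Volterra system, and the second controls the Taylor coefficients of $(a,b)$ at $0$.
\begin{enumerate}
\item[(V)] For every $t_0\in(0,T]$ there are two test functions whose types $(\ell,\kappa)$ and $(\tilde\ell,\tilde\kappa)$ satisfy $|\ell\tilde\kappa-\tilde\ell\kappa|\geq c$.
\item[(T)] For every integer $k\geq1$ there is $t_k>0$, uniform over $\mathcal B$, with the following property. For $t_0\leq t_k$ there are two test functions $\phi^1,\phi^2$ such that the matrix with rows $\big(\cM_{\phi^i}(s^k,0),\cM_{\phi^i}(0,s^k)\big)$ has an inverse bounded by $C_k$.
\end{enumerate}

\begin{lem}\label{volterra}
Let $0\leq\mu_0<\mu_1$. Suppose that for each $\mu\in(\mu_0,\mu_1]$ we are given two functionals $\cM^1_\mu,\cM^2_\mu$ with types as in (V). Then there is an integer $N$ such that all $f,h\in\mathcal C^\infty([0,\mu_1])$ which vanish on $[0,\mu_0]$ and are $O(s^{N+1})$ satisfy
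$$\sup_{0\leq s\leq\mu_1}\Big(\Big|\int_0^sf\Big|+\Big|\int_0^sh\Big|\Big)\leq C\sup_{\mu,i}\mu^{-N}|\cM_\mu^i(f_\mu,h_\mu)|.$$
\end{lem}

\begin{proof}
In this proof the constants do not depend on the large integer $N$ until it is fixed. Put
$$Y(\mu)=\int_0^1\frac{f(\mu s)}{\sqrt{1-s}}\,ds,\qquad F(\mu)=\int_0^1h(\mu s)\,ds,\qquad\Xi=\sup_{0<\mu\leq\mu_1}\frac{|Y(\mu)|+|F(\mu)|}{\mu^N}.$$
Then $\Xi<\infty$, and $Y=F=0$ for $\mu\leq\mu_0$. Fix $\mu>\mu_0$. We have $\int_0^sh_\mu=sF(\mu s)$, and Abel's formula gives
$$Z(s):=\int_0^sf_\mu=\frac1\pi\int_0^s\frac{\sqrt r\,Y(\mu r)}{\sqrt{s-r}}\,dr.$$
Hence $|Z(s)|\leq C\Xi\mu^NN^{-1/2}s^{N+1}$ and $|Z(1)-Z(s)|\leq C\Xi\mu^N(1-s)^{1/2}$. Taking a geometric mean, we also get $|Z(1)-Z(s)|\leq C\Xi\mu^NN^{-1/4}(1-s)^{1/4}$.

For a functional $\cM$ of type $(\ell,\kappa)$ and for large $N$, integration by parts gives
\begin{align*}
\cM(f_\mu,h_\mu)-\ell Y(\mu)-\kappa F(\mu)={}&\int_0^1sF(\mu s)K''\,ds+Z(1)L_*(\tfrac12)\\
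&-\int_0^{1/2}ZL_*'\,ds+\int_{1/2}^1(Z(1)-Z)L_*'\,ds.
\end{align*}
By \eqref{type}, the right side is at most $CN^{-1/4}\Xi\mu^N$ in absolute value. Solving the two resulting equations for $Y(\mu)$ and $F(\mu)$, we obtain
$$\Xi\leq C\sup_{\mu,i}\mu^{-N}|\cM^i_\mu(f_\mu,h_\mu)|+CN^{-1/4}\Xi.$$
We fix $N$ so large that the last term is absorbed. Since $\int_0^\mu f=\mu Z(1)$ and $\int_0^\mu h=\mu F(\mu)$, the lemma follows.
\end{proof}

\begin{prop}\label{criterion}
If (V) and (T) hold, then \eqref{stab} holds on $\mathcal B$ for all $k$ and all $\theta\in(0,1)$.
\end{prop}

\begin{proof}
Take $N$ from Lemma \ref{volterra}, with $\mu_0=0$ and $\mu_1=M(T)$, and put
$$\Theta_0=\sup_{s\in I}\Big(\Big|\int_0^sa\Big|+\Big|\int_0^sb\Big|\Big),\qquad\Theta=\|(a,b)\|_{\mathcal C^{N+1}(I)}.$$
We first show that, for some $\vartheta\in(0,1)$,
\begin{equation}\label{weak}
\Theta_0\leq C\delta^\vartheta\Theta^{1-\vartheta}.
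\end{equation}
The only properties of $(a,b)$ used here are $a(0)=b(0)=0$ and the first inequality in \eqref{Mbound}, which is homogeneous in $(a,b,\delta)$. So we may assume that $\Theta=1$. The case $\delta>1$ is then trivial, and the case $\delta=0$ follows by a limit. Thus let $0<\delta\leq1$.

Let $P=\sum_{k=1}^NP_ks^k$, with $P_k\in\R^2$, be the Taylor polynomial of $(a,b)$ at $0$. By (T), \eqref{Mbound} and Taylor's formula,
$$|P_k|\mu^k\leq C\mu^{-1/2}\Big(\delta+\sum_{j<k}|P_j|+\mu^{k+1}\Big),\qquad\mu\leq M(t_k).$$
If $\delta+\sum_{j<k}|P_j|\leq C\delta^r$, the choice $\mu=M(t_k)\delta^{r/(k+1)}$ gives $|P_k|\leq C\delta^{r/(2k+2)}$. By induction, $\delta+\sum_k|P_k|\leq C\delta^r$ for some $r\in(0,1)$. For $(f,h)=(a,b)-P$, \eqref{Mbound} now yields
$$|\cM_\phi(f_\mu,h_\mu)|\leq C\mu^{-1/2}\min(\delta^r,\mu^{N+1})\leq C\mu^N\delta^{r/(2N+2)}.$$
Lemma \ref{volterra} then gives \eqref{weak}.

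We return to the original $a$ and $b$. They are bounded in every $\mathcal C^k(I)$, so interpolation gives $\|(a,b)\|_{\mathcal C^k(I)}\leq C_{k,\eta}\Theta_0^{1-\eta}$ for all $k$ and all $\eta\in(0,1)$. Inserting this in \eqref{weak}, we get $\Theta_0\leq C\delta^{\vartheta/(\vartheta+\eta-\vartheta\eta)}$. Since $\eta$ is arbitrarily small and $\delta\leq C$, it follows that $\|(a,b)\|_{\mathcal C^k(I)}\leq C\delta^\theta$ for all $k$ and all $\theta\in(0,1)$. To conclude, we differentiate the identities
$$\Gamma_1-\Gamma_2=a,\qquad E_1-E_2=b+a\int_0^1\beta_1'(\Gamma_2+ra)\,dr.\qedhere$$
\end{proof}

\section{Proof of the first stability estimate}\label{s6}

In this section $A=Id$ and $g$ is uniform. As $t_0\to0$, all boundary points behave alike to leading order. Both (V) and (T) must therefore be read off from terms of relative size $\eps$.

Let $H$ be the sum of the principal curvatures of $\partial\Omega$, with the sign that makes it positive for a ball. Smooth functions on $\partial\Omega$ are extended smoothly to $\overline\Omega$, constant along normals in a collar, and on $\Omega_\eps$ they are evaluated at $\eps x$. In the rescaled collar, $\Delta d=-\eps H+O(\eps^2d)$, and the volume density in normal coordinates is $1-\eps Hd+O(\eps^2d^2)$. The next lemma is a form of the classical short time expansion of the heat flow near a boundary; compare \cite{Sa}.

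\begin{lem}\label{layer}
Let $m\geq1$ and $\chi\in\mathcal C^\infty(\partial\Omega)$. Suppose that $\varrho w_t=\Delta w$ in $Q_\eps$, with $w|_{t=0}=0$ and $w=\chi t^m+O(\eps^2)$ on $\Sigma_\eps$. Assume that $\varrho=\varrho_0+O(\eps^2)$, where $\varrho_0$ is constant and $c\leq\varrho,\varrho_0\leq C$. Let $V(d,t)$ be the bounded solution of $\varrho_0V_t=V_{dd}$ on the half-line with $V(0,t)=t^m$ and $V(d,0)=0$. Then
$$w=W+O(\eps^2e^{-d}),\qquad W=\chi\big(1+\tfrac12\eps Hd\big)V(d,t).$$
\end{lem}

\begin{proof}
Since $m\geq1$, the functions $V$, $V_d$ and $V_t$ are $O(e^{-cd^2})$. In the collar, $\nabla d$ is a unit vector orthogonal to $\nabla\chi$ and $\nabla H$, so
$$(\varrho\partial_t-\Delta)W=-\chi(\eps H+\Delta d)V_d+O(\eps^2e^{-d})=O(\eps^2e^{-d}).$$
Outside the collar $d\geq c/\eps$, and the same bound holds. We compare $\pm(w-W)$ with the supersolution $C\eps^2e^{\Lambda t-d}$, where $\Lambda$ is large.
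\end{proof}

We apply the lemma, with $\chi=1$, to $w=\Gamma_2(\mu U)/\Gamma_2(\mu)=U+O(\mu)$. Combined with Schauder estimates for $w-W$ on cylinders of radius $\sqrt t/2$, it gives
\begin{equation}\label{exp}
U=\big(1+\tfrac12\eps Hd\big)V+\mathcal R,\qquad|\mathcal R|\leq C\eps^2,\qquad|\partial_t^j\partial_x^\alpha\mathcal R|\leq C\eps^2t^{-C}.
\end{equation}
In particular,
\begin{equation}\label{fluxexp}
\partial_\nu U(\cdot,1)=-V_d(0,1)-\tfrac12\eps H+O(\eps^2).
\end{equation}

The next lemma adapts Serrin's argument \cite{Se}. Parabolic versions of his theorem, with constant flux at all times or at infinitely many times, are given in \cite{AG,CP}. We need it at each single time.

\begin{lem}\label{serrin}
If $\Omega$ is not a ball, there is a set $\mathcal Z\subset\partial\Omega$ of at most four points, depending only on $\Omega$, with the following properties. The function $H$ is not constant on $\mathcal Z$, and for every compact neighborhood $S'$ of $\mathcal Z$ in $\partial\Omega$,
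$$\operatorname*{osc}_{S'/\eps}\,\partial_\nu U(\cdot,1)\geq c\eps,\qquad0<t_0\leq T.$$
\end{lem}

\begin{proof}
By Alexandrov's theorem \cite{Al}, there are two points where $H$ takes different values. We put them in $\mathcal Z$, and \eqref{fluxexp} gives the bound for small $t_0$. The closure of $\mathcal B$ is compact in $\mathcal C^\infty(I)^2$. By the estimates and the uniqueness in Proposition \ref{forward}, the flux depends continuously on the pair. It thus suffices to find two more points, depending only on $\Omega$, such that for any pair and any $t_0>0$ the flux $q(\cdot,t_0)$ is not constant on any open set containing both. We work in the original variables.

We recall the geometric part of \cite{Se}. Move a hyperplane $\Pi$ in a given direction to its critical position, and let $x^*$ denote the reflection of $x$ in $\Pi$. There are then a component $\mathcal D$ of $\Omega\setminus\Pi$ with $\mathcal D^*\subset\Omega$, and a point $P\in\partial\mathcal D\cap\partial\Omega$, such that one of the following holds:
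\begin{enumerate}
\item[(a)] $P\notin\Pi$, and $\partial\mathcal D^*$ is internally tangent to $\partial\Omega$ at $P^*$;
\item[(b)] $P\in\Pi$, and $\nu(P)$ is parallel to $\Pi$.
\end{enumerate}
If $(\partial\mathcal D\setminus\Pi)^*\subset\partial\Omega$ for every direction, then $\Omega$ is a ball. We choose a direction for which this inclusion fails, and we add $P$ and $P^*$ to $\mathcal Z$.

Let $w(x,t)=v(x,t)-v(x^*,t)$ on $\mathcal D$. It solves $\beta'(v)w_t-\Delta w+c_0w=0$ with $c_0$ bounded. By \eqref{fw}, for $t>0$ the function $v$ is strictly smaller in $\Omega$ than on $\partial\Omega$. So $w\geq0$ on the parabolic boundary, and $w>0$ at some point of $\partial\mathcal D$ for every $t>0$. Hence $w>0$ in $\mathcal D\times(0,T]$. In case (a) we have $w(P,t_0)=0$, and Hopf's lemma gives $q(P,t_0)<q(P^*,t_0)$.

In case (b), choose coordinates in which $\Pi=\{x_1=0\}$, $\mathcal D\subset\{x_1>0\}$, and a ball $\{|x|<r\}\subset\Omega$ with $r^2<t_0$ touches $\partial\Omega$ at $P$. Consider the region
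$$x_1>0,\qquad|x|>r/2,\qquad|x|^2+t_0-t<r^2,\qquad t\leq t_0,$$
and the function $\underline w=x_1\big(e^{-\Lambda(|x|^2+t_0-t)}-e^{-\Lambda r^2}\big)$. In this region, for large $\Lambda$,
$$(\beta'(v)\partial_t-\Delta+c_0)\underline w\leq x_1e^{-\Lambda(|x|^2+t_0-t)}(C\Lambda-\Lambda^2r^2)\leq0.$$
On the part $|x|=r/2$ of the boundary, $w/x_1$ has a positive lower bound, by the positivity of $w$ and Hopf's lemma on $\Pi$. On the rest of the parabolic boundary, $\underline w=0$. So $w\geq c'\underline w$ in the region for some $c'>0$, and therefore
$$2\partial_1v(x,t_0)\geq c'\big(e^{-\Lambda|x|^2}-e^{-\Lambda r^2}\big),\qquad x\in\Pi,\quad r/2<|x|<r.$$
The vector $e_1$ is tangent to $\partial\Omega$ at $P$, so $\partial_1v(P,t_0)=0$. It follows that $\nabla^2v(P,t_0)(e_1,\nu)<0$. Since $\nabla v$ is normal to $\partial\Omega$, this number is the tangential derivative of $q(\cdot,t_0)$ at $P$ in the direction $e_1$.
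\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(i)]
By Proposition \ref{criterion}, it suffices to verify (V) and (T).

\emph{Condition (V).} Take a compact neighborhood $S'\subset S$ of $\mathcal Z$. By Lemma \ref{serrin} and \eqref{fluxexp}, there are $x^1,x^2\in S'/\eps$ with
\begin{equation}\label{gap}
c\eps\leq|\partial_\nu U(x^1,1)-\partial_\nu U(x^2,1)|\leq C\eps.
\end{equation}
On $\Sigma_\eps$, both $U$ and $p$ depend only on $t$. So Section \ref{s4} applies at both points, with $B=0$ and with the same $\omega$ and $p_0$. At each point we use boundary normal coordinates multiplied by $\sqrt{p_0}$, and the same cutoff $\zeta$. Let $\phi^i$ be the test function $\phi_0$ at $x^i$, and let $L^i,K^i$ be its kernels. By Proposition \ref{types}, its type is $(c_*,J/\partial_\nu U(x^i,1))$, where $c_*$ and $J$ do not depend on $i$. We claim that
\begin{equation}\label{gain}
|L^1-L^2|+(1-s)|(L^1-L^2)'|+(1-s)^{1/2}|(K^1-K^2)''|\leq C\eps s^{-C}.
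\end{equation}
Granting this, \eqref{gap} shows that $(\phi^1-\phi^2)/\eps$ is a test function of type $(0,\kappa)$ with $|\kappa|\geq c$. Together with $\phi^1$, it gives (V).

To prove the claim, define $\psi^i$ by $\psi^i\,dx=p_0^{-n/2}\zeta\Phi_0\,dydz$ in the chart at $x^i$. Lemma \ref{singular} gives
$$\phi^i-\psi^i\in\eps\cS^{-1},\qquad\partial_\nu\phi^i\,\frac{d\sigma}{dy}+p_0^{1-n/2}\zeta\partial_z\Phi_0\in\eps\cS^0.$$
The image under $U$ of $\zeta\partial_z\Phi_0\,dydt$ does not depend on $i$. So Lemma \ref{density}(i) gives the bounds for $L^1-L^2$. By Lemma \ref{density}(iii) with $\chi=0$, we may replace $K^i$ by $[U_t\psi^i]$ in \eqref{gain}.

Put $U^0=V(d,t)g_0(t_0t)/g_0(t_0)$, $\dot U=U-U^0$ and $U^r=U^0+r\dot U$ for $0\leq r\leq1$. The function $t^{-m}V$ is a decreasing function of $d/\sqrt t$ with negative derivative at $0$. Hence $U^0$ satisfies \eqref{U}, and so does every $U^r$. Moreover $\dot U=0$ on $\Sigma_\eps$, and by \eqref{exp} $\dot U$ and all its derivatives are $O(\eps t^{-C})$.

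Let $K^i_r=[U^r_t\psi^i]$, where the brackets now refer to $U^r$. In the chart, $U^0$ depends only on $(z,t)$, so $K^1_0=K^2_0$. By \eqref{dr},
$$\partial_rK^i_r=[\dot U_t\psi^i]-[\varphi]',\qquad\varphi=\dot UU^r_t\psi^i.$$
Both $\dot U_t\psi^i$ and $\varphi$ belong to $\eps\cS^{-1}$ and vanish on $\Sigma_\eps$. With $\eta$, $\cX$ and $D$ defined for $U^r$ as in the proof of Lemma \ref{density}, formula \eqref{dx} gives
$$[\varphi]'=[D(\eta\varphi)]+[(1-\eta)\varphi]'.$$
The function $D(\eta\varphi)$ belongs to $\eps\cS^0$. Its trace is $\eta(\cX\cdot\nabla\dot U)U^r_t\psi^i$, which equals $\eps\zeta$ times a model of order $0$, modulo $\eps\cS^{-1}$. Lemma \ref{density}(iii) and \eqref{far} therefore give
$$|(\partial_rK^i_r)''|\leq C\eps s^{-C}(1-s)^{-1/2}.$$
Integration in $r$ completes the proof of \eqref{gain}.

\emph{Condition (T).} For $\chi\in\mathcal C_0^\infty(S)$, let $\phi^\chi$ solve $p\phi_t+\Delta\phi=0$ with $\phi|_{t=1}=0$ and $\phi=\tau\chi$ on $\Sigma_\eps$. Lemma \ref{layer}, in the variable $\tau$ and with $m=1$, gives
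$$\phi^\chi=W^*+O(\eps^2e^{-d}),\qquad W^*=\chi\big(1+\tfrac12\eps Hd\big)V^*(d,\tau),$$
where $V^*_\tau>0$ and $V^*_d<0$. The difference $\phi^\chi-W^*$ has zero boundary and final values, and solves the equation with a source $O(\eps^2)$. Its gradient is thus $O(\eps^2)$, so
$$\partial_\nu\phi^\chi=\chi\big(-V_d^*(0,\tau)-\tfrac12\eps H\tau\big)+O(\eps^2).$$
Since $\partial_t(U^k)\geq0$ and $U\leq1$, we also have
$$\int_{Q_\eps}\partial_t(U^k)\phi^\chi=\int_{Q_\eps}U^k\partial_\tau W^*+O(\eps^{3-n}).$$
We insert \eqref{exp} and the expansion of the volume density. This gives
\begin{align*}
\eps^{n-1}\cM_{\phi^\chi}(s^k,0)&=e_{11}\int_{\partial\Omega}\chi-\eps e_{21}\int_{\partial\Omega}\chi H+O(\eps^2),\\
\eps^{n-1}\cM_{\phi^\chi}(0,s^k)&=e_{12}\int_{\partial\Omega}\chi+\eps e_{22}\int_{\partial\Omega}\chi H+O(\eps^2),
\end{align*}
where
\begin{align*}
e_{11}&=-\int_0^1t^{mk}V^*_d(0,\tau)\,dt,&e_{12}&=\int_0^1\!\!\int_0^\infty V(z,t)^kV^*_\tau(z,\tau)\,dzdt,\\
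e_{21}&=\frac12\int_0^1t^{mk}\tau\,dt,&e_{22}&=\frac{k-1}2\int_0^1\!\!\int_0^\infty zV(z,t)^kV^*_\tau(z,\tau)\,dzdt.
\end{align*}
These four numbers are nonnegative, and $e_{12},e_{21}\geq c_k>0$.

Since $H$ is not constant on $S$, we can choose $\chi_1,\chi_2\in\mathcal C_0^\infty(S)$ such that $(\int\chi_i,\int\chi_iH)$ equals $(1,0)$ and $(0,1)$ respectively. Then $\eps^{n-1}\phi^{\chi_1}$ and $\eps^{n-2}\phi^{\chi_2}$ are test functions, and their matrix is
$$\begin{pmatrix}e_{11}&e_{12}\\-e_{21}&e_{22}\end{pmatrix}+O(\eps).$$
Its entries are bounded, and its determinant is at least $c_k^2/2$ for small $\eps$. This proves (T).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}(ii)]
Let $(\gamma_1,\rho_1)$ be the given pair. The function $v_1$ is radial, and its boundary value $f_1=\Gamma_1\circ g$ has $f_1'>0$ on $(0,T]$. Take $0\neq\chi\in\mathcal C_0^\infty((0,f_1(T)))$, and choose $t_1>0$ with $f_1(t_1)<\min\operatorname{supp}\chi$. Put $\beta_2=\beta_1+r\chi$, with $r\neq0$ small.

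By the implicit function theorem and the Schauder theory for the Neumann problem \cite[Chapter IV, Theorem 5.3]{LSU}, the problem
$$\beta_2'(v_2)\partial_tv_2=\Delta v_2,\qquad\partial_\nu v_2=\partial_\nu v_1,\qquad v_2(\cdot,t_1)=v_1(\cdot,t_1)$$
has a solution on $[t_1,T]$ which is close to $v_1$ in $\mathcal C^{2+\alpha,1+\alpha/2}$. By uniqueness, it is radial and equal to $v_1$ for $t$ near $t_1$. We extend it by $v_1$ for $t<t_1$, and it is then smooth for $t>0$. Its boundary value $f_2$ has $f_2'>0$ on $(0,T]$, and $0\leq v_2\leq f_2(T)$.

Define $\Gamma_2=f_2\circ g^{-1}$ and $E_2=\beta_2\circ\Gamma_2$. These functions agree with $\Gamma_1$ and $E_1$ near $0$, so $\gamma_2=\Gamma_2'$ and $\rho_2=E_2'$ are smooth and positive on $I$. The function $u_2=\Gamma_2^{-1}(v_2)$ solves \eqref{IBVP} for this pair and has the same flux as $u_1$. The two pairs differ, because $\beta_2\neq\beta_1$ on $[0,f_1(T)]$.
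\end{proof}

\section{Proof of the second stability estimate and of the continuation result}\label{s7}

\begin{proof}[Proof of Theorem \ref{t2}]
Again we verify (V) and (T).

\emph{Condition (V).} Let $\eps x_0$ be the maximum point given by the definition of a localized input. Then $c\leq|B|\leq C$. Consider the measure $\mathfrak m(f)=\mathbb E\big(f(X)/(1+X)\big)$ and the strictly increasing functions $f_1(X)=\sqrt{1+X}$ and $f_2(X)=X/(1+X)$. By Proposition \ref{types}, up to a factor in $[c,C]$, the determinant $\ell_1\kappa_0-\ell_0\kappa_1$ equals
\begin{multline*}
\mathfrak m(f_1f_2)\mathfrak m(1)-\mathfrak m(f_1)\mathfrak m(f_2)\\
=\frac12\iint\big(f_1(X)-f_1(X')\big)\big(f_2(X)-f_2(X')\big)\,d\mathfrak m(X)\,d\mathfrak m(X').
\end{multline*}
Since $B\neq0$, the variable $X$ is not constant, so this number is positive. It depends continuously on $B$, and is therefore bounded below.

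\emph{Condition (T).} Put $r=|x-x_*/\eps|$. On $\Sigma_\eps$, the function $U$ vanishes for $r\geq R$. Fix smooth functions $\chi_1(r),\chi_2(r)$ with values in $[0,1]$ which vanish for $r\geq R+2$. We require that $\chi_1=1$ and $\chi_2=0$ for $r\leq R$, and that $\chi_2=1$ near $r=R+1$. Let $\phi^i$ solve $p\phi_t+\cL\phi=0$ with $\phi|_{t=1}=0$ and $\phi=\tau\chi_i$ on $\Sigma_\eps$. Comparison with $Ce^{\Lambda\tau-\sqrt{1+r^2}}$ and local gradient estimates give $|\phi^i|+|\nabla\phi^i|\leq Ce^{-r}$. So for small $t_0$ these are test functions, and the entries of their matrix are bounded.

Both functions are nonnegative. Hence $\partial_\nu\phi^2\leq0$ for $r\leq R$. Next, $\tau-\phi^1$ is nonnegative on the parabolic boundary, and $(p\partial_\tau-\cL)(\tau-\phi^1)=p$. By \eqref{barrier} it dominates $c\tau\Psi$, so $\partial_\nu\phi^1\geq c\tau$ for $r\leq R$.

On the box $O$ at $(x_0,1)$ we have $U\geq\frac12$ and $U_t\geq c$. For small $\eps$, the domain $\Omega_\eps$ is close to a half-space in $\{r\leq R+3\}$. The gradient bound near $r=R+1$ and Harnack's inequality then give $\phi^2\geq c$ on a cylinder of fixed size inside $O$. The matrix in (T) thus has the sign pattern
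$$\begin{pmatrix}\geq c_k&\geq0\\ \leq0&\geq c_k\end{pmatrix},$$
and its determinant is at least $c_k^2$. Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
After a translation of the temperature, we may assume that $\max u_0=0$. It suffices to show that if the pairs agree on $(-\infty,\mu_0]$ for some $\mu_0\in[s_0,s_1)$, then they agree slightly beyond $\mu_0$. Define $a,b,w,p$ as in Section \ref{s3}. Then $a=b=0$ on $(-\infty,\mu_0]$, and \eqref{weq} holds with $\delta=0$.

Put $t_*=t_{\mu_0}\in(0,T)$. By the strong maximum principle, $u_2<\mu_0$ in $\Omega\times[0,t_*]$. So for $t_1>t_*$ close to $t_*$, the set $\{u_2>\mu_0,\ t\leq t_1\}$ lies in an arbitrarily small neighborhood of the compact set $\{(x,t_*):g(x,t_*)=\mu_0\}$. By \eqref{record}, on a fixed neighborhood of this compact set we have $\partial_tu_2\geq c$ and $|\nabla^2_{\partial\Omega}g|\geq c$, and the boundary points lie in a compact subset of $S$. In particular, $M$ is strictly increasing on $[t_*,t_1]$. Put $\mu_1=M(t_1)$.

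For $t_0\in(t_*,t_1]$, both $\eps$ and $\mu$ are comparable to one, and $U$ and $p$ have bounded derivatives. The last inequality in \eqref{U} holds by the barrier argument of Proposition \ref{forward}. The other inequalities hold on $\{U>\mu_0/\mu\}$, and on a box of fixed size at a maximum point $(x_0,1)$. This is all that Section \ref{s4} uses to estimate the kernels at the levels $s>\mu_0/\mu$. So the conclusion of Proposition \ref{types} holds on $(\mu_0/\mu,1)$, uniformly in $t_0$. As in the proof of Theorem \ref{t2}, $\ell_1\kappa_0-\ell_0\kappa_1\geq c$.

Since $a_\mu$ and $b_\mu$ vanish below $\mu_0/\mu$, we may continue $L_*$ as a constant and $K$ as an affine function on $(0,\mu_0/\mu]$ without changing $\cM_{\phi_j}(a_\mu,b_\mu)$. This quantity is zero by the proof of Lemma \ref{identity}. Lemma \ref{volterra} gives $a=b=0$ on $[0,\mu_1]$, and so the two pairs agree on $(-\infty,\mu_1]$.
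\end{proof}

\end{document}
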